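# Sliding modes for the Caginalp system from one smoothing estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu, Colli, Gilardi, Marinoschi and Rocca proved that three sign feedbacks with large gain $\rho$ drive the Caginalp phase-field system onto a prescribed manifold in finite time. We give one short proof for all three feedbacks, including the existence of solutions. The equations are neither regularized nor differentiated. The term that the feedback must overcome is bounded by $K\sqrt{\rho/t}$, and integrating this bound gives an explicit barrier. The proof needs less regular data, and it removes the smallness condition on the domain that was required for the pointwise feedback.

## 1. The result

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, $T>0$ and $Q=(0,T)\times\Omega$. Put
$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_nv=0\},$$
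$$X_t=H^1(0,t;H)\cap L^\infty(0,t;V)\cap L^2(0,t;W),\qquad X=X_T.$$
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$. The norm of $W$ is equivalent to $\|v\|+\|\Delta v\|$. A prime denotes the time derivative.

Let $\ell,\kappa,\nu,\gamma>0$, and let $\pi:\mathbb R\to\mathbb R$ be Lipschitz. Let $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous (l.s.c.) with $\hat\beta(0)=0$. The element of least modulus of $\beta(r)$ is denoted by $\beta^\circ(r)$.

For $\rho>0$ consider
$$(\theta+\ell\varphi)'-\kappa\Delta\theta+\rho\sigma_1=f,\qquad \sigma_1\in\partial N_1(\theta+\alpha\varphi-\eta^*),\tag{1}$$
$$\varphi'-\nu\Delta\varphi+\xi+\pi(\varphi)+\rho\sigma_2=\gamma\theta,\qquad \xi\in\beta(\varphi),\quad\sigma_2\in\partial N_2(\varphi-\varphi^*),\tag{2}$$
with $\theta(0)=\theta_0$ and $\varphi(0)=\varphi_0$. We always assume
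$$f\in L^2(Q),\quad \theta_0,\varphi_0\in V,\quad \hat\beta(\varphi_0)\in L^1(\Omega),\quad \eta^*,\varphi^*\in W,\quad\alpha\in\mathbb R.\tag{3}$$
A *solution* consists of $\theta,\varphi\in X$ and $\xi,\sigma_1,\sigma_2\in L^2(Q)$ satisfying these relations almost everywhere.

The three problems of [1] are listed below. The sliding manifold is $\{z=0\}$, and $\xi^*=\beta^\circ(\varphi^*)$.

| Problem | $N_1$ | $N_2$ | $z$ | $q$ | Sliding hypotheses |
|---|---|---|---|---|---|
| (A) | $L^2$ norm | $0$ | $\theta+\alpha\varphi-\eta^*$ | $2$ | $f\in L^\infty(0,T;H)$ |
| (B) | $0$ | $L^2$ norm | $\varphi-\varphi^*$ | $2$ | $\xi^*\in H$ |
| (C) | $0$ | $L^1$ norm | $\varphi-\varphi^*$ | $\infty$ | $f\in L^\infty(0,T;H)$ and $\varphi_0,\Delta\varphi^*,\xi^*\in L^\infty(\Omega)$ |

Parameters that play no role in a problem are set to zero. Subdifferentials are taken in $H$. For the $L^2$ norm this gives the nonlocal feedback $z/\|z\|$, with the closed unit ball at $z=0$. For the $L^1$ norm it gives the pointwise feedback $\operatorname{sign}z$, with $\operatorname{sign}0=[-1,1]$. In particular $\|\sigma_i\|\le\max\{1,|\Omega|^{1/2}\}$.

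**Theorem 1.** *Under (3), each of the Problems (A), (B), (C) has a solution for every $\rho>0$.*

*Assume also the sliding hypotheses, and put $m=\|z(0)\|_q$. There is a constant $K$, independent of $\rho$, such that for $\rho\ge1$ every solution satisfies*
$$\|z(t)\|_q\le\bigl(m+2K\sqrt{\rho t}-\rho t\bigr)^+\qquad(0\le t\le T).\tag{4}$$
*Consequently, if $\rho>\rho^*:=\max\{1,(2m+4K^2)/T\}$, then $T^*:=(2m+4K^2)/\rho<T$ and $z(t)=0$ for every $t\in[T^*,T]$.*

### Previous results

The main result of [1] is the existence of sliding modes for large $\rho$, stated there as one theorem for each problem.

- For (A), it is proved for one particular solution, under the additional hypothesis
$$\varphi_0\in W,\qquad\beta^\circ(\varphi_0)\in H.\tag{5}$$
- For (B), it is proved under the hypotheses above.
- For (C), it requires in addition (5), $\theta_0\in W$, $f\in H^1(0,T;H)$, and the smallness condition
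$$\gamma\,C_{str}\,C_\Omega\,|\Omega|^{7/6}<1.\tag{6}$$
Here $C_{str}$ depends on $\ell,\kappa,\nu,\gamma$, and $C_\Omega$ is an embedding constant for $W\subset L^\infty(\Omega)$.

The proof in [1] uses Yosida regularization and a separate chain of a priori estimates for each problem (eight estimates for (C)). Some of these come from differentiating the equations in time. It ends with an extinction lemma for (A) and (B), and a comparison argument for (C).

Colturato [2] studied solvability with more general maximal monotone feedbacks. Colli and Manini [3] treated the analogues of (A) and (B) for a model with thermal displacement, and stated sliding for every solution. They simplified the extinction lemma and the handling of the regularized norm. Their proof uses Yosida and Galerkin approximations and does not cover (C). For the viscous Cahn–Hilliard system with pointwise feedback, the result of [4] again requires a small domain.

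### What is new

Theorem 1 contains all three sliding-mode theorems of [1]. Its proof uses one lemma on a single parabolic equation, one fixed point, and one barrier. The three problems are distinguished only in a short final estimate and in the choice of norm for the comparison.

The statement is also stronger. For (A), hypothesis (5) is dropped and every solution slides. For (C), the data may be less regular and **condition (6) is dropped**. To my knowledge, (C) had not been settled on arbitrary smooth bounded domains.

The simplification comes from not asking for derivative bounds that are uniform down to $t=0$. In (C) the initial speed is generally of order $\rho$. Estimating the temperature through this speed, as in [1], produces a term linear in $\rho$ that competes with the feedback and leads to (6). The time-dependent bound $K\sqrt{\rho/t}$ is integrable and falls below $\rho$ after time $K^2/\rho$.

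The variable $\theta+\alpha\varphi$, the $\sqrt\rho$ scaling of the energy and elliptic estimates, and the use of spatially constant barriers come from [1]. The translation and averaging argument in Lemma 2(c) is the classical one behind the smoothing effect for gradient flows [5, Ch. III].

## 2. Standard tools

Besides the theorems of Rellich and Schauder and Gronwall's lemma, we use three groups of textbook facts. None concerns coupled systems or extinction.

**Gradient flows** [5, Theorems 3.4 and 3.6, Lemma 3.3]. Let $\Psi:H\to[0,\infty]$ be convex and l.s.c., let $\Psi(u_0)<\infty$, and let $k\in L^2(0,T;H)$. There is a unique $u\in H^1(0,T;H)$ with $u'+\partial\Psi(u)\ni k$ a.e. and $u(0)=u_0$. Moreover, $\Psi(u)$ is absolutely continuous and $\|u'\|^2+(\Psi(u))'=(k,u')$.

**Subdifferential calculus.** Let $F$ be proper, convex and l.s.c. on a Hilbert space.

- If $G$ is convex, finite and continuous, then $\partial(F+G)=\partial F+\partial G$ [6, Ch. I, Proposition 5.6].
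- If $A$ is maximal monotone and $F((I+\lambda A)^{-1}v)\le F(v)$ for all $v$ and all $\lambda>0$, then $A+\partial F$ is maximal monotone [5, Proposition 2.17].
- On $L^2$ of a finite measure space, the subdifferential of $v\mapsto\int F(v)$ is computed pointwise [5, Proposition 2.16].

**Heat smoothing.** Let $S(t)=e^{\kappa t\Delta}$ be the Neumann heat semigroup. For $0<t\le T$,
$$\|S(t)v\|_\infty\le Ct^{-3/4}\|v\|,\qquad \|S(t)v\|_\infty\le Ct^{-1/2}\|v\|_V.\tag{7}$$
Indeed, the spectral theorem shows that $S(t)$ has norm $O(t^{-1/2})$ from $H$ to $V$ and from $V$ to $W$, and norm $O(t^{-1})$ from $H$ to $W$. Then (7) follows from Agmon's inequality $\|v\|_\infty^2\le C\|v\|_V\|v\|_W$ [7, Ch. II, §1].

From now on $\rho\ge1$, and $C$ denotes constants independent of $\rho$, of $t$ and of the solution. For $0<\rho<1$, Lemma 2 and the existence proof hold unchanged with $\rho$ replaced by $1$ in the upper bounds.

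## 3. Two lemmas on a single equation

Fix $a>0$, $j\in\{0,\hat\beta\}$, $N\in\{0,\|\cdot\|_2,\|\cdot\|_1\}$, $u^*\in W$, and $u_0\in V$ with $j(u_0)\in L^1(\Omega)$. Consider
$$u'-a\Delta u+\xi+\rho\sigma=k,\qquad\xi\in\partial j(u),\quad\sigma\in\partial N(u-u^*).\tag{8}$$

**Lemma 2.** *For each $k\in L^2(Q)$ there is a unique $u\in X$ with $u(0)=u_0$ that satisfies (8) for some $\xi,\sigma\in L^2(Q)$. The following hold with $C$ independent of $k$.*

*(a) $\|\Delta u\|\le C(\sqrt\rho+\|k-u'\|)$ a.e. in $(0,T)$.*

*(b) $\|u\|_{X_t}^2\le C\bigl(\rho+\int_0^t\|k\|^2\bigr)$ for $0<t\le T$.*

*(c) If $k\in H^1(0,T;H)$, then $\sqrt t\,\|u'(t)\|\le C(\sqrt\rho+\|k\|_{H^1(0,T;H)})$ for a.e. $t$.*

*(d) If $k_n\rightharpoonup k$ in $L^2(Q)$, then $u_n\to u$, $u_n'\rightharpoonup u'$ and $\Delta u_n\rightharpoonup\Delta u$ in $L^2(Q)$.*

*Proof.* Put $J(v)=\int_\Omega j(v)$ and
$$\Psi(v)=\tfrac a2\|\nabla v\|^2+J(v)+\rho N(v-u^*),$$
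with $\Psi=\infty$ outside $V$.

The Neumann resolvent $P_\lambda=(I-\lambda\Delta)^{-1}$ preserves positivity, constants and integrals. By Jensen's inequality it increases neither $J$ nor $N$. Hence $-a\Delta+\partial J$ is maximal monotone, with $-\Delta$ defined on $W$. It therefore equals the subdifferential of the first two terms of $\Psi$, in which it is contained. The sum rule gives
$$\partial\Psi=-a\Delta+\partial J+\rho\,\partial N(\cdot-u^*).$$
Also, any subgradient $\zeta$ of $J$ or $N$ at $v\in W$ satisfies $(\zeta,P_\lambda v-v)\le0$. Dividing by $\lambda$ and letting $\lambda\downarrow0$, we get
$$(\zeta,-\Delta v)\ge0.\tag{9}$$

*Existence, (a) and (b).* Let $u$ be the gradient flow of $\Psi$ with source $k$. Since $\Psi(u_0)\le C\rho$, the energy identity gives
$$\int_0^t\|u'\|^2+a\|\nabla u(t)\|^2\le C\rho+\int_0^t\|k\|^2.$$
At almost every fixed time, $u\in W$ and (8) holds for some $\xi,\sigma\in H$. Test (8) with $-\Delta u$ and apply (9) at $u$ and at $u-u^*$:
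$$a\|\Delta u\|^2\le\|k-u'\|\,\|\Delta u\|+\rho\|\sigma\|\,\|\Delta u^*\|.$$
Since $\|\sigma\|\le C$, this proves (a). Together with the energy bound and $u(t)=u_0+\int_0^tu'$, it proves (b).

To choose $\xi$ and $\sigma$ measurably in time, note that $k-u'+a\Delta u$ is a subgradient at $u$ of $v\mapsto\int_0^TJ(v)+\rho\int_0^TN(v-u^*)$ on $L^2(Q)$, and apply the sum rule there.

If $u$ and $\tilde u$ solve (8) with sources $k$ and $\tilde k$, monotonicity gives
$$\tfrac12(\|u-\tilde u\|^2)'+a\|\nabla(u-\tilde u)\|^2\le(k-\tilde k,u-\tilde u).\tag{10}$$
In particular $\|u-\tilde u\|'\le\|k-\tilde k\|$ a.e., which proves uniqueness.

*(c)* Take $\tilde u=u(\cdot+\delta)$ in the last inequality. For $0\le s<t\le T-\delta$,
$$\|u(t+\delta)-u(t)\|\le\|u(s+\delta)-u(s)\|+\delta\int_0^T\|k'\|.\tag{11}$$
Thus $\|u'(t)\|\le\|u'(s)\|+\int_0^T\|k'\|$ at points of differentiability $s<t$. Averaging over $s\in(0,t)$ yields
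$$\|u'(t)\|\le t^{-1/2}\|u'\|_{L^2(Q)}+T^{1/2}\|k'\|_{L^2(Q)}.$$
Now use (b).

*(d)* By (b), the sequence $(u_n)$ is bounded in $H^1(Q)$, hence precompact in $L^2(Q)$. Since $k_n-k\rightharpoonup0$, inequality (10) gives, for every $t$,
$$\|u_n(t)-u(t)\|^2\le2\int_0^t(k_n-k,u_n-u)\longrightarrow0.$$
By dominated convergence, $u_n\to u$ in $L^2(Q)$. The weak convergences follow from the bound (b). ∎

**Lemma 3 (comparison).** *Let $(N,q)$ be $(\|\cdot\|_2,2)$ or $(\|\cdot\|_1,\infty)$. Suppose that $z\in X$ and $b,\sigma,g\in L^2(Q)$ satisfy*
$$z'-a\Delta z+b+\rho\sigma=g,\qquad bz\ge0,\qquad\sigma\in\partial N(z).\tag{12}$$
*Let $w:[0,T]\to[0,\infty)$ be absolutely continuous, with $w(0)\ge\|z(0)\|_q$ and $w'\ge\|g\|_q-\rho$ a.e. Then $\|z(t)\|_q\le w(t)$ for all $t$.*

*Proof.* Let $q=2$. At almost every time when $\|z\|>w$, testing (12) with $z/\|z\|$ gives $\|z\|'\le\|g\|-\rho\le w'$. So the absolutely continuous function $(\|z\|-w)^+$ is nonincreasing. It vanishes at $t=0$, hence everywhere.

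Let $q=\infty$ and put $p=(z-w)^+$. Where $p>0$ we have $z>0$, hence $\sigma=1$ and $b\ge0$. Testing (12) with $p$ gives
$$\tfrac12(\|p\|^2)'+a\|\nabla p\|^2\le\int_\Omega(g-\rho-w')\,p\le0.$$
Since $p(0)=0$, we get $z\le w$. The same argument applies to $-z$. ∎

## 4. Proof of Theorem 1

**Step 1: existence and the energy bound.** With $\eta=\theta+\alpha\varphi$, the system reads
$$\varphi'-\nu\Delta\varphi+\xi+\rho\sigma_2=h,\tag{13}$$
$$\eta'-\kappa\Delta\eta+\rho\sigma_1=k:=f+(\alpha-\ell)\varphi'-\kappa\alpha\Delta\varphi,\tag{14}$$
where $h=\gamma\theta-\pi(\varphi)$. Both equations have the form (8).

Given an arbitrary $h\in L^2(Q)$, solve (13) with $\varphi(0)=\varphi_0$, and then (14) with $\eta(0)=\theta_0+\alpha\varphi_0$. Set
$$\theta=\eta-\alpha\varphi,\qquad\mathcal Th=\gamma\theta-\pi(\varphi).$$
The pairs $(\theta,\varphi)$ that solve (1)–(2) are exactly those arising from fixed points of $\mathcal T$.

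Two applications of Lemma 2(b) give
$$\|\mathcal Th(t)\|^2+\|\theta\|_{X_t}^2+\|\varphi\|_{X_t}^2\le C_0\Bigl(\rho+\int_0^t\|h\|^2\Bigr).\tag{15}$$
Hence $\mathcal T$ maps the closed, bounded, convex set
$$\mathcal B=\{h\in L^2(Q):\|h(t)\|^2\le C_0\rho\,e^{C_0t}\text{ for a.e. }t\}$$
into itself. Two applications of Lemma 2(d) show that $\mathcal T$ sends weakly convergent sequences to strongly convergent ones. It is therefore continuous and compact, and Schauder's theorem gives a solution.

By (15) and Gronwall's lemma, every fixed point lies in $\mathcal B$. So every solution satisfies
$$\|\theta\|_X+\|\varphi\|_X\le C\sqrt\rho.\tag{16}$$

**Step 2: smoothing.** Since $\pi$ is Lipschitz, (16) gives $\|h\|_{H^1(0,T;H)}\le C\sqrt\rho$. In particular $\sup_t\|h(t)\|\le C\sqrt\rho$. Applying parts (c) and (a) of Lemma 2 to (13), we obtain
$$\|\varphi'(t)\|+\|\varphi(t)\|_W\le C\sqrt{\rho/t}\qquad\text{for a.e. }t.\tag{17}$$
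Here and below we use $1\le\sqrt\rho\le\sqrt T\sqrt{\rho/t}$.

**Step 3: the term opposing the feedback.** We claim that $z$ satisfies (12) with
$$\|g(t)\|_q\le K\sqrt{\rho/t}\qquad\text{for a.e. }t.\tag{18}$$

In (A), equation (14) is (12) with $a=\kappa$, $b=0$ and $g=k+\kappa\Delta\eta^*$. So (18) follows from (17) and $f\in L^\infty(0,T;H)$.

In (B) and (C), equation (13) is (12) with
$$a=\nu,\qquad b=\xi-\xi^*,\qquad g=\gamma\theta-\pi(\varphi)+\nu\Delta\varphi^*-\xi^*.$$
Here $bz\ge0$ because $\beta$ is monotone. In (B), (18) follows from (16).

In (C), estimate (17) and the embedding $W\subset L^\infty(\Omega)$ control $\|\pi(\varphi)\|_\infty$. For $\theta$, apply Duhamel's formula to $\theta'-\kappa\Delta\theta=f-\ell\varphi'$ and use (7) and (17):
$$\|\theta(t)\|_\infty\le Ct^{-1/2}\|\theta_0\|_V+C\sqrt\rho\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds\le C\sqrt{\rho/t}.$$
The last inequality holds because the integral is a constant times $t^{-1/4}$. This proves (18).

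**Step 4: the barrier.** Let $w(t)=(m+2K\sqrt{\rho t}-\rho t)^+$. This function is absolutely continuous and $w(0)=m$.

Where the bracket is positive, $w'=K\sqrt{\rho/t}-\rho$. Where it is negative, $\sqrt{\rho t}>K$, so $w'=0>K\sqrt{\rho/t}-\rho$. By (18), Lemma 3 applies and gives (4).

Finally, $2K\sqrt{\rho t}\le2K^2+\rho t/2$. Hence $w(t)=0$ whenever $\rho t\ge2m+4K^2$. ∎

## 5. Complements

The proof of Theorem 1 is complete. The well-posedness theorems of [1] contain further estimates and uniqueness statements, which we did not need. We recover them here. Items (i) and (ii) use essentially the energy arguments of [1].

Assume (3), and $\xi^*\in H$ in (B) and (C). For $\rho<1$, replace $\rho$ by $1$ in the bounds.

**(i) Uniqueness.** Consider (B), (C), or (A) with $\alpha=\ell$. Let $\bar\theta,\bar\varphi$ be the differences of two solutions. Put
$$e=\bar\theta+\ell\bar\varphi,\qquad\mu=\kappa\ell^2/\nu,\qquad Y=\|e\|^2+\mu\|\bar\varphi\|^2.$$
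Test the differences of (1) and (2) with $e$ and $\mu\bar\varphi$, respectively. Monotonicity and Young's inequality give
$$Y'+\kappa\|\nabla e\|^2+\kappa\ell^2\|\nabla\bar\varphi\|^2\le CY.\tag{19}$$
So $\theta$ and $\varphi$ are unique. The equations then determine $\xi$ and the feedback in (A), and also in (B) and (C) if $\beta$ is single-valued.

**(ii) Further bounds.** By (2) and (16), $\|\xi+\rho\sigma_2\|_{L^2(Q)}\le C\sqrt\rho$. We show that $\theta$ and $\varphi$ are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$ independently of $\rho$.

In (B) and (C), repeat (i) with the second solution replaced by the constant pair $(0,\varphi^*)$, taking $\xi=\xi^*$ and $\sigma_2=0$. This only adds $C(1+\|f\|^2)$ to the right side of (19), and Gronwall's lemma applies.

In (A) we have $N_2=0$, so Lemma 2(b) holds for $\varphi$ with $1$ in place of $\rho$. Testing (12) with $z$ then gives
$$\|\varphi\|_{X_t}^2+\|z(t)\|^2+\int_0^t\|\nabla z\|^2\le C\Bigl(1+\int_0^t\|h\|^2\Bigr).$$
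Since $\|h\|\le C(1+\|z\|+\|\varphi\|)$, Gronwall's lemma proves the claim. It also gives $\|\varphi\|_X+\|\xi\|_{L^2(Q)}\le C$ in (A).

**(iii) Regular data.** Assume (5). Put $r=\sqrt\rho$ in (A), and $r=\rho$ in (B) and (C). The constant function $\varphi_0$ solves (13) with a source of norm at most $Cr$. Thus (10) gives $\|\varphi(\delta)-\varphi_0\|\le Cr\delta$.

Inequality (11) with $s=0$ now bounds the difference quotients of $\varphi$ in $L^\infty(H)$ by $Cr$. Integrating (10) for $\varphi$ and its translate bounds them in $L^2(V)$ by $Cr$. With Lemma 2(a) and (2), we get
$$\|\varphi\|_{W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W)}+\|\xi\|_{L^\infty(0,T;H)}\le Cr.\tag{20}$$

Suppose also that $\theta_0\in L^\infty(\Omega)$ and $f\in L^\infty(0,T;H)$. Then Duhamel's formula, (7) and $\|S(t)\theta_0\|_\infty\le\|\theta_0\|_\infty$ show that $\theta$ is bounded. In (C), the geometric mean of (17) and (20) gives $\|\varphi'(s)\|\le C\rho^{3/4}s^{-1/4}$. Duhamel's formula for $\theta$ and Agmon's inequality for $\varphi$ then yield
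$$\|\theta\|_{L^\infty(Q)}+\|\varphi\|_{L^\infty(Q)}\le C\rho^{3/4}.\tag{21}$$
By Young's inequality, this implies the bounds of [1] that are linear in $\rho$, with any positive coefficient in front of $\rho$.

Finally, suppose in (C) that $f\in H^1(0,T;H)$ and $\theta_0\in W$. Then $y=\theta+\ell\varphi$ solves
$$y'-\kappa\Delta y=F:=f-\kappa\ell\Delta\varphi\in H^1(0,T;V^*)\cap L^\infty(0,T;H).$$
So $y'$ is the variational solution of the heat equation with source $F'$ and initial value $f(0)+\kappa\Delta\theta_0\in H$. Hence $y'\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and $\Delta y\in L^\infty(0,T;H)$. Thus $\theta$ has the regularity stated for $\varphi$ in (20).

**(iv) Monotone approach to the manifold.** Assume the hypotheses of the sliding-mode theorems of [1], but not (6). By (ii), (20) and (21), the number $M=\operatorname{ess\,sup}_t\|g(t)\|_q$ is $O(\sqrt\rho)$ in (A), $O(1)$ in (B) and $O(\rho^{3/4})$ in (C). For large $\rho$ we therefore have $M<\rho$. Lemma 3, started at time $s$, gives
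$$\|z(t)\|_q\le\bigl(\|z(s)\|_q-(\rho-M)(t-s)\bigr)^+\qquad(0\le s\le t\le T).$$
So $\|z\|_q$ decreases strictly until it vanishes, which happens by time $m/(\rho-M)$.
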